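\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Admissible sequences of operator weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a sequence of positive operators $B_j$ admissible for a positive operator $A$ if $A=\sum C_j$ with each $C_j$ Murray--von Neumann equivalent to $B_j$. Kaftal and Larson proved that a sequence of rank-one weights which is admissible for the identity is admissible for every infinite sum of projections. We remove the restriction on the rank. For $1\le r\le\infty$, a sequence of weights of rank at most $r$, with $\sum\|B_j\|=\infty$, which is admissible for the identity is admissible for every infinite sum of projections of rank $r$. No other operators have this property, and we describe these sums spectrally. We also extend Kadison's characterization of the diagonals of projections to block diagonals with compact blocks: either $\sum\|B_j-B_j^2\|=\infty$, or two families of Horn inequalities hold with a common integer parameter.
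\end{abstract}
\maketitle

\section{Introduction}

Kadison \cite{Kad} proved that a sequence $\xi$ in $[0,1]$ is the diagonal of a projection exactly when the sums
$$a=\sum_{\xi_j\le1/2}\xi_j,\qquad b=\sum_{\xi_j>1/2}(1-\xi_j)$$
satisfy $a+b=\infty$ or $a-b\in\mathbb Z$. This is the \emph{Kadison condition}. Diagonals of a positive operator correspond to its decompositions into weighted rank-one projections, and in that language Kaftal and Larson extended the sufficiency part of Kadison's theorem as follows.

\begin{theorem}\label{T:KL}\cite[Theorem 1.10]{KL}
If $\xi$ satisfies the Kadison condition and $A$ is a sum of projections with $\tr A=\sum\xi_j$, then $A=\sum\xi_jP_j$ for some rank-one projections $P_j$.
\end{theorem}

The substance of this theorem is the case $\tr A=\infty$, since the finite case follows quickly from the Schur--Horn theorem.

In this paper Hilbert spaces are complex and separable, $H$ has infinite dimension, and operator series converge strongly. For $A\in B(H)_+$ with range projection $R_A$, put $A^+=(A-I)_+$ and $A^-=(I-A)_+R_A$. The sums of projections were identified by Kaftal, Ng and Zhang.

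\begin{theorem}\label{T:KNZ}\cite[Theorem 1.1]{KNZ}
A positive operator $A$ is a sum of projections if and only if either $\tr A^+=\infty$, or $\tr A^+<\infty$ and $\tr A^+-\tr A^-$ is a nonnegative integer.
\end{theorem}

The theory of scalar weights has since gone much further. Bownik and Jasper \cite{BJ1,BJ2} described the diagonals of all bounded selfadjoint operators up to the so-called kernel problem, which they solved for compact operators in \cite{BJ3}. The residual kernel cases are also treated in the preprint \cite{Zhao}. These results prescribe diagonal entries and not diagonal blocks, so they do not address the following problem.

Write $B\sim C$ if $B=X^*X$ and $C=XX^*$ for some bounded $X$, which may act between different spaces.

\begin{definition}\label{D:adm}
A sequence $\langle B_j\rangle$ of positive operators is \emph{admissible} for a positive operator $A$ if $A=\sum_jC_j$ for some $C_j\sim B_j$. We then write $\langle B_j\rangle\in\Adm(A)$, and we call the $B_j$ \emph{weights}.
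\end{definition}

Weights of rank at most one give the admissible sequences of \cite{KL}. Multiples of projections give fusion frames with prescribed dimensions, weights and frame operator. In finite dimensions admissibility is Horn's problem, solved by Klyachko \cite{Kly} and Knutson and Tao \cite{KT}; see \cite{BLR} for tight fusion frames.

In infinite dimensions, the closest result we know is due to Dragan and Kaftal \cite[Theorem 3.4]{DK}, who extended work of Bourin and Lee \cite{BL}. They showed that positive contractions $B_j$ are admissible for $A$ if $\tr A^+=\infty$ and $\limsup\|B_j\|>0$. They reached the same conclusion if $\|A\|_e\ge1$, no $B_j$ has the eigenvalue $1$, and infinitely many $B_j$ have spectrum in a fixed compact subinterval of $(0,1)$. Neither hypothesis reaches the case in which Kadison's integer appears. The pinching theorems of Bourin \cite{Bou} and of M\"uller and Tomilov \cite{MT} concern operators whose essential numerical range contains a disc.

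For a sum of projections $A$, let $k(A)=\tr A^+-\tr A^-$, with $k(A)=\infty$ if $\tr A^+=\infty$, and let
$$\rho(A)=\min\{\rank A^+,\ \rank A^-+k(A)\},\qquad z(A)=\dim\ker(A-I).$$
Our main theorem allows weights of any rank, compact or not. In $\Adm(I)$, the identity is that of $H$.

\begin{theorem}\label{T:main}
Let $1\le r\le\infty$ and $A\in B(H)_+$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is the sum of infinitely many projections of rank $r$.
\item[(ii)] $A$ is a sum of projections, $\tr A=\infty$, and either $\rho(A)\ge r$ or $z(A)=\infty$.
\item[(iii)] Every $\langle B_j\rangle\in\Adm(I)$ with $\rank B_j\le r$ for all $j$ and $\sum\|B_j\|=\infty$ belongs to $\Adm(A)$.
\end{enumerate}
\end{theorem}

The condition $\sum\|B_j\|=\infty$ is automatic for compact weights in $\Adm(I)$. It cannot be dropped in general, because $nI$ satisfies (i) for every positive integer $n$.

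To apply the theorem one needs to recognize $\Adm(I)$, that is, to extend Kadison's theorem to blocks. Suppose that $0\le B_j\le I$ and that $B_j-B_j^2$ is compact. List with multiplicity the eigenvalues of $B_j$ in $(0,\frac12]$ as $\beta_{j,1}\ge\beta_{j,2}\ge\cdots$, completed with zeros. List those in $(\frac12,1)$ as $\beta_{j,0}\le\beta_{j,-1}\le\cdots$, completed with ones. Put $\beta^\perp_{j,i}=1-\beta_{j,1-i}$.

For $J=\{i_1<\dots<i_s\}\subset\mathbb Z$, let $V_J$ be the irreducible rational representation of $GL_s(\mathbb C)$ with highest weight $(i_s-s,\dots,i_1-1)$. Thus $V_{\{1,\dots,s\}}$ is trivial. Let $s\ge1$ and let $\langle J_j\rangle$ be a sequence of $s$-element subsets of $\mathbb Z$, all but finitely many equal to $\{1,\dots,s\}$. We call it a \emph{Horn system of size $s$ and degree $\kappa$} if $\bigotimes_jV_{J_j}$ contains some $V_J$ with $\max J\le\kappa$. This is decided by the Littlewood--Richardson rule.

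\begin{definition}\label{D:KH}
The sequence $\langle B_j\rangle$ satisfies the \emph{Kadison--Horn condition} if either $\sum\|B_j-B_j^2\|=\infty$, or there is $\kappa\in\mathbb Z$ such that for every $s\ge1$
\begin{align}
\sum_j\sum_{i\in J_j}\beta_{j,i}&\ge s\quad\text{for all Horn systems of size $s$ and degree $\kappa$,}\label{e:H1}\\
\sum_j\sum_{i\in J_j}\beta^\perp_{j,i}&\ge s\quad\text{for all Horn systems of size $s$ and degree $-\kappa$.}\label{e:H2}
\end{align}
\end{definition}

\begin{theorem}\label{T:block}
Let $0\le B_j\le I$ with $B_j-B_j^2$ compact for all $j$. Then $\langle B_j\rangle$ is admissible for some projection, equivalently it is the block diagonal of some projection, if and only if it satisfies the Kadison--Horn condition.
\end{theorem}

The rank of that projection is necessarily $\sum\tr B_j$. For rank-one weights the Kadison--Horn condition is therefore equivalent to the Kadison condition. Combining the two theorems gives the next statement, whose case $r=1$ is Theorem \ref{T:KL} for infinite trace.

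\begin{corollary}\label{C:compact}
Let $1\le r\le\infty$. If compact positive contractions $B_j$ of rank at most $r$ satisfy the Kadison--Horn condition and $\sum\tr B_j=\infty$, then $\langle B_j\rangle$ is admissible for every sum of infinitely many projections of rank $r$.
\end{corollary}

We can also prescribe the ranks in Theorem \ref{T:KNZ}.

\begin{corollary}\label{C:ranks}
Let $m_j\in\{1,2,\dots,\infty\}$ for $j\ge1$. Then $A=\sum_{j=1}^\infty E_j$ for some projections with $\rank E_j=m_j$ if and only if $A$ is a sum of projections, $\tr A=\infty$, and
$$\rho(A)=\infty\qquad\text{or}\qquad\sum_j(m_j-\rho(A))_+\le z(A).$$
\end{corollary}

Two questions are not settled here. First, when $A$ is not a projection, $\Adm(A)$ contains more sequences than those in Theorem \ref{T:main}, as it does already for scalar weights, and we do not describe them all. Second, we give no explicit test for membership in $\Adm(I)$ when $\sum\|B_j-B_j^2\|<\infty$ and some $B_j-B_j^2$ is not compact. That case includes the problem of writing a scalar as a sum of a given number of projections \cite{KRS}.

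Section 2 collects preliminary facts and examples, and derives Corollary \ref{C:ranks} from the main theorem. Section 3 proves Theorem \ref{T:block}, and Section 4 proves Theorem \ref{T:main}.

The proof in \cite{KL} mostly cuts $A$ into finite pieces and applies majorization to each. This is unavailable for $r\ge2$, where the analogue of our theorem for finite sums is false (Example \ref{E:examples}). We first write $A=\sum C_j+R$, where $C_j\sim B_j$ and $R$ is a sum of projections but not a projection. We then eliminate $R$ by conjugating groups of the $C_j$ by unitaries.

\section{Preliminary results on admissible sequences}

We write $x\otimes y$ for the operator $u\mapsto(u,y)x$, and $[x]=x\otimes x$. If $A\sim A'$, then $A'=VAV^*$ for a partial isometry with $V^*V=R_A$, and conjugation by $V$ shows that $\Adm(A)=\Adm(A')$.

The link with block diagonals is known (\cite[Proposition 3.5]{DK}; see also \cite[Proposition 1.7]{KL}).

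\begin{proposition}\label{P:bridge}
Let $B_j\ge0$ act on $\mathcal K_j$. Then $\langle B_j\rangle\in\Adm(A)$ if and only if some $G\sim A$ on $\bigoplus\mathcal K_j$ has diagonal blocks $B_j$.
\end{proposition}
\begin{proof}
If $A=\sum X_jX_j^*$ with $X_j^*X_j=B_j$, let $X$ be the row $(X_1,X_2,\dots)$ and $G=X^*X$. Conversely, if $F_j$ is the projection onto $\mathcal K_j$, then $G=\sum G^{1/2}F_jG^{1/2}$ and $G^{1/2}F_jG^{1/2}\sim B_j$.
\end{proof}

In particular, the norm of a positive operator is at most the sum of the norms of its diagonal blocks.

If $A$ is a sum of projections with $\tr A^+<\infty$, put
$$G_A=A|_{R_AH}\oplus0_{k(A)},\qquad K_A=G_A-I.$$
Then $G_A\sim A$, and $K_A$ is trace class with trace zero and kernel of dimension $z(A)$. Moreover, $\rho(A)$ is the smaller of the numbers of positive and of negative eigenvalues of $K_A$.

\begin{lemma}\label{L:nec}
If $A=\sum E_j$ with projections of ranks $m_j$ and $\rho(A)<\infty$, then $\sum(m_j-\rho(A))_+\le z(A)$.
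\end{lemma}
\begin{proof}
Since $\rho(A)<\infty$, we have $\tr A^+<\infty$. Take $G\sim A$ on $\bigoplus\mathcal K_j$, where $\dim\mathcal K_j=m_j$, with identity diagonal blocks. Then $K=G-I$ has zero diagonal and trace class positive part, so it is trace class with trace zero. Hence $\dim\ker G=k(A)$, and $K$ is unitarily equivalent to $K_A$.

Let $M$ be the positive or the negative spectral subspace of $K$, whichever has dimension $\rho(A)$. The operator $K$ is semidefinite on $M^\perp$, and its quadratic form vanishes on $\mathcal K_j$. So the mutually orthogonal spaces $\mathcal K_j\cap M^\perp$ lie in $\ker K$.
\end{proof}

\begin{lemma}\label{L:compress}
Let $A$ be a sum of projections with $\tr A^+<\infty$, and fix an orthonormal eigenbasis of $K_A$. Let $K'=\diag(t_i)$ be selfadjoint and trace class with trace zero. Suppose that to each $i$ we can assign two vectors of the eigenbasis with $t_i$ weakly between their eigenvalues, in such a way that these pairs are disjoint and infinitely many basis vectors remain unused. Then $A=A'+R$, where $A'\sim I+K'$ and $R$ is a sum of infinitely many rank-one projections.
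\end{lemma}
\begin{proof}
In the span of the $i$th pair choose a unit vector $f_i$ with $(K_Af_i,f_i)=t_i$, and let $F=\sum[f_i]$. The compression of $K_A$ to $\ran F$ is a copy of $K'$. Its compression $K''$ to the infinite dimensional space $\ker F$ therefore has trace zero. Thus $G''=I+K''\ge0$ satisfies
$$\tr(G'')^+-\tr(G'')^-=\dim\ker G''<\infty.$$
By Theorem \ref{T:KNZ}, $G''$ is a sum of projections, and $\tr G''=\infty$. Proposition \ref{P:bridge} gives $A=A'+R$ with $A'\sim I+K'$ and $R\sim G''$.
\end{proof}

\begin{lemma}\label{L:infproj}
If $A$ is a sum of projections with $\rho(A)=\infty$ or $z(A)=\infty$, then $A=E+R$, where $E$ is a projection of infinite rank and $R$ is a sum of infinitely many rank-one projections.
\end{lemma}
\begin{proof}
If $\tr A^+<\infty$, apply Lemma \ref{L:compress} to $K'=0$ on $\ell^2$. If $\tr A^+=\infty$, write $A=A_1\oplus A_2$, where $A_1\ge I$ acts on an infinite dimensional space and $\tr A_2^+=\infty$. For compact $A^+$ this is done by taking alternate eigenvectors of $A^+$. Otherwise, split an infinite dimensional spectral subspace for some $[1+\epsilon,\infty)$ into two infinite dimensional reducing subspaces. Put $E=I\oplus0$ and apply Theorem \ref{T:KNZ} to $R=(A_1-I)\oplus A_2$.
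\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ranks}, assuming Theorem \ref{T:main}]
Necessity is Lemma \ref{L:nec}. For sufficiency, note that every infinite sequence of nonzero projections is in $\Adm(I)$. If $\rho(A)=\infty$ or $z(A)=\infty$, use Theorem \ref{T:main} with $r=\infty$.

Otherwise $K_A\ne0$, so $r=\rho(A)\ge1$. Write $A=A'\oplus I_t$ with $t=\sum(m_j-r)_+\le z(A)$. By Theorem \ref{T:main}, $A'$ is a sum of projections of ranks $\min\{m_j,r\}$. Distribute $I_t$ among them.
\end{proof}

\begin{example}\label{E:examples}
(a) The operator $A=\diag(1+2^{-n})_{n\ge1}$ is a sum of projections with $\rho(A)=1$ and $z(A)=0$. By Lemma \ref{L:nec}, every projection in such a sum has rank at most one. So the hypothesis on $A$ must depend on $r$.

(b) The analogue of (i)$\Rightarrow$(iii) for finite sums fails for $r=2$. The three coordinate projections of rank two in $\mathbb C^3$ add up to $2I_3$. Hence $\langle 1,\frac12I_2,\frac12I_2,\frac12I_2\rangle$ is admissible for $I_4$. It is not admissible for $I_2+I_2$, because the last three summands would add up to $\frac32I_2$.

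(c) For Theorem \ref{T:block} it is not enough that the combined eigenvalue list satisfy the Kadison condition. Take $B_j=3^{-j}I_{3^j}$, for which $\sum\|B_j\|<1$, or take $\langle\frac12I_2,1,1,\dots\rangle$.
\end{example}

\section{The block diagonals of projections}

We begin with the divergent case, where no compactness is needed. The device of capturing, at each step, a nonsummable fraction of a prescribed vector comes from \cite{MT}.

\begin{lemma}\label{L:div}
If $0\le B_j\le I$ and $\sum\|B_j-B_j^2\|=\infty$, then $\langle B_j\rangle\in\Adm(I)$.
\end{lemma}
\begin{proof}
Fix an orthonormal basis of $H$. Choose basis vectors $x_j$ so that $\sum_{j:\,x_j=x}\|B_j-B_j^2\|=\infty$ for every basis vector $x$. We construct $C_j\sim B_j$ such that $T_j=I-\sum_{i\le j}C_i$ is positive, $\ker(I-T_j)$ has infinite dimension, and
\begin{equation}\label{e:greedy}
(T_jx_j,x_j)\le\big(1-\tfrac12\|B_j-B_j^2\|\big)(T_{j-1}x_j,x_j).
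\end{equation}
The decreasing limit of the $T_j$ is then positive with zero diagonal, so it is zero.

Let $T=T_{j-1}$ and $B=B_j$. Choose a unit vector $y$ with $T^{1/2}x_j\in\mathbb Cy$, and let $t=(Ty,y)\in[0,1]$. Choose $h$ with $[h]\le B-B^2$ and $\|h\|^2\ge\frac12\|B-B^2\|$. Let $U$ be an isometry from the space of $B$ onto a subspace of infinite codimension in $\ker(I-T)\cap y^\perp$, and put
$$V=y\otimes h+U(B-t[h])^{1/2}.$$
Then $V^*TV=B$ and $V^*V=B+(1-t)[h]\le2B-B^2\le I$. So $C_j=T^{1/2}VV^*T^{1/2}$ satisfies $C_j\sim B$ and $C_j\le T$. Since $V^*y=h$, inequality \eqref{e:greedy} holds. Finally, $C_j$ annihilates the vectors of $\ker(I-T)$ that are orthogonal to $y$ and to $\ran U$.
\end{proof}

The convergent case follows the scheme of truncation, interpolation and compactness that Bercovici, Li and Timotin \cite{BLT} used for sums of compact operators.

Let $\lambda(X)$ be the nonincreasing eigenvalue list of a Hermitian matrix $X$. A \emph{Horn tuple} in dimension $N$ is a tuple $(J_0,\dots,J_m)$ of nonempty subsets of $\{1,\dots,N\}$ of equal size with $V_{J_0}\subset V_{J_1}\otimes\dots\otimes V_{J_m}$. By \cite{Kly,KT}, these are the tuples given by Horn's recursion; see \cite{Ful} and \cite[Section 2]{BLT}. We need two known facts.

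\begin{theorem}\label{T:Horn}
Let $m\ge2$.
\begin{enumerate}
\item[(i)] \cite{Ful} If $X_0=X_1+\dots+X_m$ are Hermitian $N\times N$ matrices, then every Horn tuple satisfies
$$\sum_{i\in J_0}\lambda_i(X_0)\le\sum_{j=1}^m\sum_{i\in J_j}\lambda_i(X_j).$$
\item[(ii)] \cite[Proposition 3.2]{BLT} Let $b_j''\le b_j'$, $1\le j\le m$, be nonincreasing vectors in $\mathbb R^N$. Suppose that $|J_0|\le\sum_{j=1}^m\sum_{i\in J_j}b'_{j,i}$ for every Horn tuple, and that $I_N=\sum Y_j$ for some Hermitian $Y_j$ with $\lambda(Y_j)\ge b_j''$. Then $I_N=\sum X_j$ for some Hermitian $X_j$ with $b_j''\le\lambda(X_j)\le b_j'$.
\end{enumerate}
\end{theorem}

In \cite{BLT} the hypothesis on $b''$ is that $N-|J_0|\ge\sum_j\sum_{i\notin J_j}b''_{j,i}$ for all Horn tuples and for the tuple of empty sets. This follows from the existence of the $Y_j$, by (i) and the equality of traces.

For the rest of the section, let $\langle B_j\rangle$ be as in Theorem \ref{T:block}, with $\sum\|B_j-B_j^2\|<\infty$. An eigenvector of a diagonal block of a projection, with eigenvalue $0$ or $1$, is an eigenvector of the projection. Such vectors can be added or deleted freely. We may thus assume that
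$$B_j=\diag(\beta_{j,i})_{i\in\mathbb Z}.$$
Let $e_{j,i}$ be the corresponding basis of the direct sum. Let $Q$ be the projection onto the span of the $e_{j,i}$ with $i\le0$, and $F_n$ the projection onto the span of those with $j\le n$ and $-n<i\le n$. Put
$$\epsilon_n=\sum_{j\le n}(\beta_{j,n+1}+\beta^\perp_{j,n+1})+\sum_{j>n}(\beta_{j,1}+\beta^\perp_{j,1}).$$
Since $\beta_{j,1},\beta^\perp_{j,1}\le2\|B_j-B_j^2\|$, dominated convergence gives $\epsilon_n\to0$. Below we use only this fact and the monotonicity of $\beta_{j,i}\in[0,1]$ in $i$. So $\beta$ and $\beta^\perp$ play symmetric roles.

\begin{lemma}\label{L:tight}
Let $P$ be a projection with diagonal blocks $\diag(\gamma_{j,i})_{i\in\mathbb Z}$, where $\gamma_{j,i}\le2\beta_{j,i}$ for $i\ge1$ and $1-\gamma_{j,i}\le2(1-\beta_{j,i})$ for $i\le0$. Then $\|(P-Q)(I-F_l)\|\le3\sqrt{\epsilon_l}$ for all $l$.
\end{lemma}
\begin{proof}
Let $Q_0=(I-Q)(I-F_l)$ and $Q_1=Q(I-F_l)$. Adding the norms of the diagonal blocks gives $\|Q_0PQ_0\|\le2\epsilon_l$ and $\|Q_1(I-P)Q_1\|\le2\epsilon_l$. Now use $(P-Q)(I-F_l)=PQ_0-(I-P)Q_1$.
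\end{proof}

\begin{lemma}\label{L:Hnec}
If a projection $P$ has diagonal blocks $B_j$, then \eqref{e:H1} and \eqref{e:H2} hold for some $\kappa$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:tight}, $T_n=F_nPF_n+Q(I-F_n)$ converges to $P$ in norm. Hence so does $P_n=\chi_{(1/2,\infty)}(T_n)$. The projections $P_n$ and $P_{n+1}$ commute with $F_{n+1}$ and agree with $Q$ on its kernel. For large $n$ they are at distance less than $1$. So $\tr(P_n-Q)$ is eventually a constant integer $\kappa$. (This is the essential codimension of $P$ and $Q$, as in the scalar case \cite{Arv,KLor}.) It follows that the largest $n^2+\kappa$ eigenvalues of $F_nPF_n$ are all at least $1-o(1)$.

By Proposition \ref{P:bridge}, the $2n^2\times2n^2$ matrix $F_nPF_n$ is a sum of $n$ matrices with eigenvalue lists $(\beta_{j,1-n},\dots,\beta_{j,n},0,\dots,0)$. Fix a Horn system of size $s$ and degree $\kappa$, and a component $V_J$ of $\bigotimes V_{J_j}$ with $\max J\le\kappa$. Since $V_{J_j+n}=V_{J_j}\otimes\det^n$, the tuple $(J+n^2,J_1+n,\dots,J_n+n)$ is a Horn tuple in dimension $2n^2$ for large $n$. Theorem \ref{T:Horn}(i) gives
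$$s(1-o(1))\le\sum_{j\le n}\sum_{i\in J_j}\beta_{j,i},$$
which proves \eqref{e:H1}. The same argument for $I-P$, after the relabeling $i\mapsto1-i$, replaces $\kappa$ by $-\kappa$ and proves \eqref{e:H2}.
\end{proof}

\begin{lemma}\label{L:Hsuf}
If \eqref{e:H1} and \eqref{e:H2} hold for some $\kappa$, then some projection has diagonal blocks $B_j$.
\end{lemma}
\begin{proof}
Take $n$ so large that $\epsilon=\epsilon_n\le\frac12$ and that $d=n^2+\kappa$ and $d^\perp=n^2-\kappa$ are both at least $2n$. For $j\le n$ let
$$b_j=(\beta_{j,1-n},\dots,\beta_{j,n},0,\dots,0)\in\mathbb R^d,\qquad b_j'=\frac{b_j}{1-\epsilon},\qquad b_j''=\frac{(b_j-\epsilon)_+}{1-\epsilon}.$$
Let $(J_0,\dots,J_n)$ be a Horn tuple of $s$-element sets in dimension $d$. The sets $J_1-n,\dots,J_n-n$, followed by copies of $\{1,\dots,s\}$, form a Horn system of degree $\kappa$. So \eqref{e:H1} gives
$$s\le\sum_{j\le n}\sum_{i\in J_j}b_{j,i}+s\epsilon.$$
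Thus $b'$ satisfies the hypothesis of Theorem \ref{T:Horn}(ii).

By \eqref{e:H2}, the same holds for the vectors built from $\beta^\perp$ in dimension $d^\perp$. Apply Theorem \ref{T:Horn}(ii) to those vectors, with lower bounds $0$. This writes $I_{d^\perp}$ as a sum of $n$ positive matrices of rank at most $2n$. By Proposition \ref{P:bridge}, there is a projection of rank $d^\perp$ on $(\mathbb C^{2n})^n$ whose $j$th block has eigenvalue list at most
$$(1-\epsilon)^{-1}(1-\beta_{j,n},\dots,1-\beta_{j,1-n}).$$
The complementary projection has rank $d$, and the $i$th eigenvalue of its $j$th block is at least $b''_{j,i}$. Proposition \ref{P:bridge} now gives $I_d=\sum Y_j$ with $\lambda(Y_j)\ge b_j''$.

We can therefore apply Theorem \ref{T:Horn}(ii) to $b''\le b'$. After using Proposition \ref{P:bridge} and diagonalizing each block, we obtain a projection $P_n'\le F_n$ with blocks $\diag(\gamma_{j,i})$, where
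$$\frac{\beta_{j,i}-\epsilon_n}{1-\epsilon_n}\le\gamma_{j,i}\le\frac{\beta_{j,i}}{1-\epsilon_n}\qquad(j\le n,\ -n<i\le n).$$
Lemma \ref{L:tight} applies to $P_n=P_n'+Q(I-F_n)$. Hence, for all $l$ and uniformly in $n$, the operator $P_n-Q$ is within $6\sqrt{\epsilon_l}$ of its compression by the finite rank projection $F_l$. So a subsequence of $\langle P_n\rangle$ converges in norm. The limit is a projection with diagonal blocks $B_j$.
\end{proof}

Theorem \ref{T:block} follows from Proposition \ref{P:bridge} and Lemmas \ref{L:div}, \ref{L:Hnec} and \ref{L:Hsuf}.

\section{The proof of the main theorem}

We first show how to eliminate a remainder that is a sum of projections. Fix a faithful normal state $\omega$ on $B(H)$.

Let $\langle D_n\rangle$ be a sequence of positive operators. We say that a vector $v$ is \emph{linked} to it if there are $\epsilon_n\to0$ such that, for all large $n$, either $D_n$ has an eigenvalue in $[1-\epsilon_n,1+\epsilon_n]$ or
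$$\chi_{[1-\epsilon_n,1+\epsilon_n]}(D_n)v\ne0.$$
This property is unaffected by changing finitely many $D_n$.

We use the standard \emph{rotation} of a pair of unit vectors $v,w$. For $|\zeta|=1$ and $0<t<\pi/2$ put
\begin{equation}\label{e:rot}
a=\cos t\,v+\zeta\sin t\,w,\qquad a'=\cos t\,w-\bar\zeta\sin t\,v.
\end{equation}
Then $[a]+[a']=[v]+[w]$ and $\|a\|^2=1+\sin2t\,\operatorname{Re}\big(\bar\zeta(v,w)\big)$.

\begin{lemma}\label{L:generic}
Let $v_1,\dots,v_M$ be unit vectors that are not mutually orthogonal, one of them linked to $\langle D_n\rangle$. By an arbitrarily small perturbation that preserves their norms and $\sum[v_k]$, we can arrange that all are linked and no two are orthogonal.
\end{lemma}
\begin{proof}
We perform finitely many rotations, choosing $\zeta$ so that the new vectors have norm one. We take $t$ so small that nonzero inner products stay nonzero.

If $X$ is an operator with $Xv\ne0$ or $Xw\ne0$, then each of $Xa$ and $Xa'$ vanishes for at most one $t$. So if $v$ or $w$ is linked, then both $a$ and $a'$ are linked for all $t$ outside a countable set. We always choose such a $t$, and in this way we make all the vectors linked.

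Similarly, if $(v_i,v_j)\ne0$ and $k\ne i,j$, a rotation of the pair $v_k,v_i$ makes $(v_k,v_j)\ne0$. Changing one index at a time, we reach every pair.
\end{proof}

The next lemma is the key step. It transfers a rank-one projection into one of the $D_n$ and returns an operator on which $\omega$ is small.

\begin{lemma}\label{L:exchange}
Let $D_n\ge0$ converge strongly to $0$. Let $v,w$ be unit vectors with $(v,w)\ne0$ and $v$ linked to $\langle D_n\rangle$, and let $\eta>0$. For all large $n$ there are a unitary $W$ and unit vectors $u,u'$ such that
$$D_n+[v]+[w]=WD_nW^*+[u]+[u'],\qquad\omega([u]+[u'])<\omega([w])+\eta.$$
\end{lemma}
\begin{proof}
We may assume $(v,w)>0$. Denote the vectors in \eqref{e:rot} by $a_\zeta$ and $a_\zeta'$. Fix $t\le\pi/12$ so small that $\omega([a'_\zeta])<\omega([w])+\eta/2$ for all $\zeta$. With $\gamma=(v,w)\sin2t$ we have
$$\|a_\zeta\|^2=1+\gamma\operatorname{Re}\zeta\ge\tfrac12.$$
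Let $\hat a_\zeta=a_\zeta/\|a_\zeta\|$ and $\delta_n=\max_\zeta\|D_n\hat a_\zeta\|$, so that $\delta_n\to0$. Take $n$ so large that $\sqrt2\,\delta_n\le\gamma/4$ and that the linking alternative holds with $\epsilon_n\le\gamma/2$. Write $D=D_n$ and $M_\zeta=D+[a_\zeta]$.

\emph{Claim. For some $\zeta$ there is a unitary $W$ commuting with $M_\zeta$ such that $Wa_\zeta\perp a_\zeta$.}

Suppose not. Let $\nu_\zeta$ be the spectral measure of $M_\zeta$ for the vector $\hat a_\zeta$. Assume first that it has no atom of mass greater than $\frac12$. A median $m$ splits $\mathbb R$ into $(-\infty,m)$, $\{m\}$ and $(m,\infty)$, each of mass at most $\frac12$. These three masses are the sides of a possibly degenerate triangle. Hence $\int f\,d\nu_\zeta=0$ for some unimodular function $f$, and $W=f(M_\zeta)$ satisfies the claim.

So each $\nu_\zeta$ has an atom $\lambda(\zeta)$ of mass greater than $\frac12$. This eigenvalue of $M_\zeta$ is simple. Otherwise its eigenspace would contain a unit vector $\psi$ with $|(\psi,\hat a_\zeta)|^2=\frac12$, and $W=I-2[\psi]$ would satisfy the claim.

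The function $\lambda(\zeta)$ is continuous. Indeed, $\nu_\zeta$ is weakly continuous in $\zeta$. If $\zeta_i\to\zeta$, every limit point of $\lambda(\zeta_i)$ is then an atom of $\nu_\zeta$ of mass at least $\frac12$, and so equals $\lambda(\zeta)$. Moreover, the identity $(M_\zeta-\|a_\zeta\|^2)\hat a_\zeta=D\hat a_\zeta$ gives
$$\big|\lambda(\zeta)-1-\gamma\operatorname{Re}\zeta\big|\le\sqrt2\,\delta_n\le\gamma/4.$$
Therefore, on each of the arcs $\operatorname{Im}\zeta\ge\frac12$ and $\operatorname{Im}\zeta\le-\frac12$, the function $\lambda(\zeta)$ takes every value in $\Delta=[1-\gamma/2,1+\gamma/2]$.

Fix $\lambda\in\Delta$. If $\lambda(\zeta)=\lambda$ and $\psi$ is a corresponding unit eigenvector, then $(\lambda-D)\psi=(\psi,a_\zeta)a_\zeta$ and $|(\psi,a_\zeta)|\ge\frac12$. Thus
\begin{equation}\label{e:range}
a_\zeta=(\lambda-D)\phi\quad\text{for some $\phi$ with }\|\phi\|\le2.
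\end{equation}
If $Dg=\lambda g$, then $g\perp a_\zeta$ by \eqref{e:range}, so $M_\zeta g=\lambda g$. Since the eigenvalue is simple and $\psi\not\perp a_\zeta$, we get $g=0$. So $D$ has no eigenvalue in $\Delta$.

Next apply \eqref{e:range} at points $\zeta_1,\zeta_2$ of the two arcs. We have $|\zeta_1-\zeta_2|\ge1$ and
$$\zeta_2a_{\zeta_1}-\zeta_1a_{\zeta_2}=(\zeta_2-\zeta_1)\cos t\,v.$$
Hence $v=(\lambda-D)\phi_\lambda$ with $\|\phi_\lambda\|\le8$. It follows that $\|\chi_{[\lambda-h,\lambda+h]}(D)v\|\le8h$ for all $\lambda\in\Delta$ and $h>0$. Dividing $\Delta$ into $p$ equal intervals gives $\|\chi_\Delta(D)v\|^2\le16\gamma^2/p$ for every $p$, so $\chi_\Delta(D)v=0$. Both linking alternatives fail, and this contradiction proves the claim.

Take $\zeta$ and $W$ from the claim, drop the subscript $\zeta$, and let $b=Wa$. Then $WDW^*=W(M-[a])W^*=D+[a]-[b]$, so
$$D+[v]+[w]=WDW^*+[a']+[b].$$
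The operator $[a']+[b]$ has rank at most $2$ and trace $2$. Write it as $(1+c)[y_1]+(1-c)[y_2]$ with $y_1,y_2$ orthonormal and $0\le c\le1$. It equals $[u]+[u']$ for the unit vectors
$$u,u'=\sqrt{\tfrac{1+c}2}\,y_1\pm\sqrt{\tfrac{1-c}2}\,y_2.$$
Finally, $[b]\le D+[a]$ and $b\perp a$. Compressing by $F=I-[\hat a]$ gives $[b]\le FDF$. Hence $\omega([b])\le\omega(D_n)+3\delta_n$, which is less than $\eta/2$ for large $n$.
\end{proof}

\begin{proposition}\label{P:absorb}
Let $A=\sum_{n=1}^\infty D_n+\sum_{k=1}^\infty[v_k]$, where $D_n\ge0$ and the $v_k$ are unit vectors. Suppose that the $v_k$ are not mutually orthogonal and that one of them is linked to $\langle D_n\rangle$. Then $A=\sum_nW_nD_nW_n^*$ for some unitaries $W_n$.
\end{proposition}
\begin{proof}
Let $\eta>0$ and $n_0\ge0$. Choose $N$ such that $\sum_{k>N}\omega([v_k])<\eta$ and such that $v_1,\dots,v_N$ include a linked vector and a nonorthogonal pair. By Lemma \ref{L:generic} we may assume, keeping this inequality, that $v_1,\dots,v_{2N+2}$ are all linked and pairwise nonorthogonal.

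For $k=1,\dots,N$, apply Lemma \ref{L:exchange} to $v=v_k$ and $w=v_{N+k}$ with tolerance $\eta/N$, using distinct indices $n>n_0$. We obtain a new decomposition
$$A=\sum D_n'+\sum[v_k'],\qquad\sum\omega([v_k'])<2\eta,$$
in which finitely many $D_n$ with $n>n_0$ have been replaced by unitary conjugates. It still satisfies the hypotheses, because $v_{2N+1}$ and $v_{2N+2}$ are among the $v_k'$. Choose $n_1$ larger than all the indices used, with $\sum_{n>n_1}\omega(D_n)<\eta$. Then $A-\sum_{n\le n_1}D_n'$ is positive, and $\omega$ is less than $3\eta$ on it.

Repeat the construction with $n_1$ and $\eta/2$ in place of $n_0$ and $\eta$, and so on. Each $D_n$ is conjugated at most once. In the limit, $A-\sum W_nD_nW_n^*$ is positive and annihilated by $\omega$, so it is zero.
\end{proof}

From now on, $A$ satisfies (ii) of Theorem \ref{T:main} and $\langle B_j\rangle$ is as in (iii). Passing to equivalent weights, we assume $\sum B_j=I$. There are two cases:
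\begin{itemize}
\item $\rho(A)=\infty$ or $z(A)=\infty$ (Lemma \ref{L:case1});
\item $r\le\rho(A)<\infty$ and $z(A)<\infty$ (Lemma \ref{L:case2}).
\end{itemize}

\begin{lemma}\label{L:case1}
If $\rho(A)=\infty$ or $z(A)=\infty$, then $\langle B_j\rangle\in\Adm(A)$.
\end{lemma}
\begin{proof}
If $A$ is a projection, then $A\sim I$ and we are done. Assume it is not. By Lemma \ref{L:infproj}, $A=E+\sum_{k=1}^\infty[v_k]$ with $E$ a projection of infinite rank and $\|v_k\|=1$.

We first arrange that $(v_1,v_2)\ne0$ and $Ev_2\ne0$. If the $v_k$ are mutually orthogonal, then some unit vector $e\in\ran E$ is not orthogonal to all of them, and we move $[e]$ from $E$ into the series. So, after relabeling, $(v_1,v_2)\ne0$. If $Ev_1$ or $Ev_2$ is nonzero, we interchange the two vectors if necessary. If both vanish, take a unit vector $e\in\ran E$, replace $E$ by the projection $E-[e]+\frac12[v_1+e]$, and replace $v_1$ by $(v_1-e)/\sqrt2$.

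Next we partition the indices into sets $\Lambda_1,\Lambda_2,\dots$ such that $D_n=\sum_{j\in\Lambda_n}B_j$ has norm greater than $1-2^{-n}$. If $\limsup\|B_j\|=1$, suitable consecutive intervals will do. Otherwise the inequality $\|B_j-B_j^2\|\ge\|B_j\|(1-\|B_j\|)$ shows that $\sum\|B_j-B_j^2\|=\infty$. Choose the $\Lambda_n$ so that this series diverges on each of them. By Lemma \ref{L:div}, we may replace the $B_j$ by equivalent weights for which the $D_n$ are mutually orthogonal projections of infinite rank with sum $I$.

The projections $\Pi_n=\chi_{[1-2^{-n},1]}(D_n)$ are nonzero. By Baire's theorem there is a unit vector $w$ with $\Pi_nw\ne0$ for all $n$. Choose an isometry $V$ with $VV^*=E$ and $Vw\in\mathbb CEv_2$. Then
$$A=\sum_nVD_nV^*+\sum_k[v_k],$$
and $v_2$ is linked to $\langle VD_nV^*\rangle$. Proposition \ref{P:absorb} gives
$$A=\sum_n\sum_{j\in\Lambda_n}W_nVB_jV^*W_n^*.\qedhere$$
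\end{proof}

In the second case, Lemma \ref{L:nec} shows that no decomposition of $A$ into projections has a summand of infinite rank. So we deform the decomposition $I=\sum B_j$ until all but $r$ eigenvalues of the sum lie strictly on one side of $1$. This is where the bound on the ranks is used.

\begin{lemma}\label{L:deform}
Assume $r<\infty$. Let $\sigma\in\{1,-1\}$ and $\delta_1\ge\delta_2\ge\dots>0$. There is a decomposition
$$I+K'=R_0+\sum_{j\ge1}C_j\qquad\text{on }\mathbb C^{2r}\oplus H$$
with the following properties.
\begin{enumerate}
\item[(a)] $C_j\sim B_j$, and $\|\sum_{j>n}C_j\|\to1$.
\item[(b)] $R_0$ is a sum of projections but not a projection.
\item[(c)] $K'$ is injective and trace class with trace zero, its singular values satisfy $s_i(K')\le\delta_i$, and $\sigma K'$ has at most $r$ negative eigenvalues.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B_0$ be the projection onto $\mathbb C^{2r}$. Put $\Sigma_n=\sum_{j=0}^nB_j$, $L_n=\ran\Sigma_n$ and $d_n=\dim L_n$. Let $K_0$ be selfadjoint, supported on $L_0$, with eigenvalues $\pm c$, each of multiplicity $r$. Here $0<c<1$ is so small that $\|K_0\|_1\le\delta_{d_0}/2$. Put $S_0=B_0+K_0$. We shall choose unitaries $W_n$, equal to the identity on $L_n^\perp$, and define
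$$S_n=W_nS_{n-1}W_n^*+B_n,\qquad K_n=S_n-\Sigma_n=K_{n-1}+W_nS_{n-1}W_n^*-S_{n-1}.$$
These operators are supported on $L_n$, and $\tr K_n=0$. We claim that $W_n$ can be chosen arbitrarily close to $I$ so that
\begin{equation}\label{e:inv}
\begin{gathered}
\text{$S_n$ and $K_n$ are invertible on $L_n$,}\\
\text{and $\sigma K_n$ has exactly $r$ negative eigenvalues.}
\end{gathered}
\end{equation}

Property \eqref{e:inv} holds for $n=0$. Assume it for $n-1$. Write $S,K,\Sigma$ for the restrictions of $S_{n-1},K_{n-1},\Sigma_{n-1}$ to $L=L_{n-1}$. The space $N=L_n\ominus L$ has dimension at most $\rank B_n\le r$. If $N=0$, take $W_n=I$. Otherwise take $W_n=\exp\theta(Y^*-Y)$, where $\theta>0$ is small and $Y\colon N\to L$ is chosen below.

The operator $S_{n-1}+B_n$ is invertible on $L_n$, hence so is $S_n$ for small $\theta$. On $L\oplus N$,
$$K_n=\begin{pmatrix}K+O(\theta)&\theta SY+O(\theta^2)\\ \theta Y^*S+O(\theta^2)&\theta^2Y^*SY+O(\theta^3)\end{pmatrix}.$$
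The Schur complement of the upper left block is $\theta^2Z+O(\theta^3)$. Because $S=\Sigma+K$, the leading term has two expressions:
$$Z=Y^*(S-SK^{-1}S)Y=-Y^*(\Sigma+\Sigma K^{-1}\Sigma)Y.$$
If $\sigma=1$, choose $Y$ so that $SY$ maps $N$ injectively into the negative spectral subspace of $K$, which has dimension $r$. The first expression shows that $Z$ is positive definite. If $\sigma=-1$, choose $Y$ so that $\Sigma Y$ maps $N$ injectively into the positive spectral subspace of $K$, which then has dimension $r$. The second expression shows that $Z$ is negative definite. In both cases $\sigma Z$ is positive definite. The inertia of $K_n$ is the sum of the inertias of its upper left block and of the Schur complement, so \eqref{e:inv} holds for small $\theta$.

Let $g_n>0$ be the least modulus of an eigenvalue of $K_n$ on $L_n$. Choose the $W_n$ so that
$$\|W_n-I\|\le2^{-n},\qquad\|K_n-K_{n-1}\|_1\le2^{-n-1}\min\{\delta_{d_n},g_0,\dots,g_{n-1}\}.$$
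Then $K_n$ converges in trace norm to some $K'$ of trace zero, and $\sigma K'$ has at most $r$ negative eigenvalues. Put $K_{-1}=0$ and $d_{-1}=0$. For $d_{n-1}<i\le d_n$,
$$s_i(K')\le\|K'-K_{n-1}\|\le\delta_{d_n}\le\delta_i.$$
If $K'x=0$ and $x_n$ is the projection of $x$ onto $L_n$, then
$$g_n\|x_n\|\le\|K_nx\|\le\|K_n-K'\|\,\|x\|\le2^{-n}g_n\|x\|.$$
Since $x_n\to x$, we get $x=0$. This proves (c).

The norm limits $U_n=\lim_mW_m\cdots W_{n+1}$ are unitaries with $U_{n-1}=U_nW_n$ and $\|U_n-I\|\to0$. Put $R_0=U_0S_0U_0^*$ and $C_j=U_jB_jU_j^*$. Then (b) holds by Theorem \ref{T:KNZ}. By induction,
$$R_0+\sum_{j=1}^nC_j=U_nS_nU_n^*=U_n(\Sigma_n+K_n)U_n^*,$$
and this converges strongly to $I+K'$. The same formula shows that $\sum_{j>n}C_j-(I-\Sigma_n)$ tends to $0$ in norm. Since $\Sigma_n$ is a positive contraction of finite rank, $\|I-\Sigma_n\|=1$. This proves (a).
\end{proof}

\begin{lemma}\label{L:case2}
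If $r\le\rho(A)<\infty$ and $z(A)<\infty$, then $\langle B_j\rangle\in\Adm(A)$.
\end{lemma}
\begin{proof}
Here $\tr A^+<\infty$, and $K_A$ has infinite rank because $\tr A=\infty$ and $z(A)<\infty$. Choose the sign $\sigma$ so that $\sigma K_A$ has infinitely many positive eigenvalues $\mu_1\ge\mu_2\ge\cdots$. These tend to $0$. Since $\rho(A)\ge r$, there is $\mu_0>0$ such that $\sigma K_A$ has at least $r$ eigenvalues $\le-\mu_0$. Apply Lemma \ref{L:deform} with $\delta_i=\min\{\mu_0,\mu_{2i}\}$.

The $i$th positive eigenvalue of $\sigma K'$ lies between $\mu_{2i}$ and $\mu_l$ for all large odd $l$. There are at most $r$ other eigenvalues, and they lie in $[-\mu_0,0)$. Each of them is therefore between one of the $r$ negative eigenvalues above and any $\mu_l$ with $l$ odd. Choose distinct odd indices $l$, leaving infinitely many unused.

By Lemma \ref{L:compress}, $A=A'+R$ with $A'\sim I+K'$ and $R$ an infinite sum of rank-one projections. Transport the decomposition in Lemma \ref{L:deform} to $A'$, and combine $R_0$ with $R$. We obtain
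$$A=\sum_jC_j+\sum_{k=1}^\infty[v_k],\qquad C_j\sim B_j,\qquad\Big\|\sum_{j>n}C_j\Big\|\to1.$$
The unit vectors $v_k$ are not mutually orthogonal, since $R_0$ is not a projection.

Split the indices into consecutive finite intervals $\Lambda_n$, long enough that $D_n=\sum_{j\in\Lambda_n}C_j$ satisfies $\|D_n\|\to1$. Each $D_n$ has finite rank, so its norm is an eigenvalue. Hence every vector is linked to $\langle D_n\rangle$, and Proposition \ref{P:absorb} gives $A=\sum_n\sum_{j\in\Lambda_n}W_nC_jW_n^*$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
If (i) holds and $\rho(A)<r$, then Lemma \ref{L:nec} gives $z(A)=\infty$. So (i) implies (ii). Lemmas \ref{L:case1} and \ref{L:case2} show that (ii) implies (iii). Finally, applying (iii) to infinitely many mutually orthogonal projections of rank $r$ with sum $I$ gives (i).
\end{proof}

\end{document}
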